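\documentclass[11pt]{amsart}

\newcommand{\BF}{{\mathbf F}}
\newcommand{\BZ}{{\mathbf Z}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypEH}{Hypothesis $\EH(\theta)$}
\newtheorem*{hypCS}{Hypothesis $\CS(\theta)$}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title{Carmichael numbers of order three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe conjectured that there are infinitely many Carmichael numbers of every
order~$m$. This is now known for $m\le2$, but no example is known for any
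$m\ge3$. We show that two standard conjectures about primes, the
Elliott--Halberstam conjecture and cancellation in short character sums, imply
that there are at least $X^\delta$ Carmichael numbers of order~$3$ up to~$X$,
both rigid and non-rigid. Under the same hypotheses Popovych's conjectural
primality criterion is false. For general $m$ we use the generalized Riemann
hypothesis to reduce Howe's conjecture to a statement about smooth values of
cyclotomic polynomials at primes, and we show that the Carmichael numbers of
order $m$ have growth exponent $1$ if and only if the relevant sets of primes do.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

Let $m$ be a positive integer. Following Howe~\cite{howe}, we call a composite
number $n$ a {\it Carmichael number of order $m$\/} if $x\mapsto x^n$ is a ring
endomorphism of each $\BZ/n\BZ$-algebra that is spanned, as a module, by $m$
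elements. For $m=1$ these are the usual Carmichael numbers. By
\cite[Theorem~1]{howe}, a composite $n$ has this property exactly when it is
squarefree and is congruent to a power of $p$ modulo $p^r-1$ for each prime
$p\mid n$ and each $r\le m$. Put
$$M(p)=\lcm(p-1,\,p^2-1,\,\ldots,\,p^m-1).$$
Given $i\ge0$, we say that a squarefree composite $n$ has {\it order $m$ and
type $i$\/} if
$$n\equiv p^i\bmod M(p)\qquad\text{for every prime $p\mid n$.}$$
Every such $n$ is a Carmichael number of order~$m$. The numbers of type $0$ are
the ones Howe calls {\it rigid}. When $m\ge2$, no number of type $1$ is rigid.

Howe adapted a heuristic of Erd\H{o}s~\cite{erdos} to predict that there are
infinitely many Carmichael numbers of each order. The heuristic has two steps:
there should be many primes $p$ with $M(p)$ smooth, and products of these primes
should be well distributed modulo the least common multiple of the $M(p)$. For
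$m=3$ we will derive both steps from the following two hypotheses, neither of
which mentions smooth numbers or pseudoprimes. Let $0<\theta<1$.

\begin{hypEH}
For every $A>0$,
$$\sum_{q\le x^\theta}\ \max_{(a,q)=1}
\Bigl|\pi(x;q,a)-\frac{\pi(x)}{\varphi(q)}\Bigr|\ll_A\frac{x}{(\log x)^A}.$$
\end{hypEH}

\begin{hypCS}
For every $A>0$ we have $\sum_{p\le x}\chi(p)\ll_A x/(\log x)^A$, uniformly for
nonprincipal Dirichlet characters $\chi$ to moduli $q$ with $\log q\le x^\theta$.
\end{hypCS}

For $\theta<1/2$ the first hypothesis is the Bombieri--Vinogradov theorem. In
the same range the second follows from the generalized Riemann hypothesis
(GRH), which gives
\begin{equation}
\label{E-grh}
\sum_{p\le x}\chi(p)\ll x^{1/2}\log(qx)
\end{equation}
for every nonprincipal $\chi$ modulo $q$; see~\cite[Theorem~13.7]{mv}. A proof
of GRH was released by OpenAI in 2026 and is used as a theorem
in~\cite{granville} and~\cite{shunia}, but we will say explicitly when we need it.

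Both hypotheses are expected to hold for all $\theta<1$. For $\EH$ this is the
conjecture of Elliott and Halberstam~\cite{eh}. For $\CS$ it is a quantitative
form of the conjecture that a nonprincipal character modulo $q$ has a nonresidue
below $(\log q)^{1+o(1)}$ (see~\cite{bach}). It is what the usual random model
predicts: there are at most $\exp(2x^\theta)$ characters to consider, and a sum
of $\pi(x)$ independent random roots of unity of mean zero exceeds
$x/(\log x)^A$ with probability at most $\exp(-x^{1-o(1)})$. See~\cite{klm} for
the connection of such statements with the pair correlation of zeros.

Our main result is the following.

\begin{theorem}
\label{T-three}
There is an absolute constant $\delta>0$ with the following property. Suppose
$\EH(1-\delta)$ and $\CS(1-\delta)$ hold. Then for each $i\ge0$ and all large $X$
there are at least $X^\delta$ Carmichael numbers $n\le X$ of order $3$ and
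type~$i$ whose prime divisors are all congruent to $2$ modulo~$7$.
\end{theorem}

Popovych~\cite{popovych} proposed a repair of Agrawal's conjectural primality
criterion. He conjectured that if $r$ is a prime not dividing $n>1$, and if
$(T+a)^n\equiv T^n+a\bmod(n,T^r-1)$ for both $a=-1$ and $a=2$, then $n$ is prime
or $n^2\equiv1\bmod r$. The numbers of type $1$ in Theorem~\ref{T-three} refute
this, and they show that testing more values of $a$ would not help.

\begin{corollary}
\label{C-popovych}
Under the hypotheses of Theorem~\textup{\ref{T-three}}, for all large $X$ there
are at least $X^\delta$ composite $n\le X$ such that $n\equiv2\bmod7$ and
$$g(T)^n\equiv g(T^n)\bmod(n,\,T^7-1)\qquad\text{for every $g\in\BZ[T]$.}$$
In particular, these hypotheses imply that Popovych's conjecture is false.
\end{corollary}

(The reader may wonder whether the prime $k$-tuples conjecture would give such
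numbers more cheaply, as it does in order $1$ through Chernick's product
$(6t+1)(12t+1)(18t+1)$. There is no such product even in order~$2$. For let
$p_1,\ldots,p_k\in\BZ[t]$ be increasing linear polynomials with product $F$, and
suppose that for infinitely many $t$ the $p_j(t)$ are prime and $F(t)$ has
order~$2$. Then $p_j-1$ divides $F-1$ and $p_j+1$ divides $F^2-1$ as rational
polynomials. At the largest of the roots of the $p_j-1$, every $p_j$ is at least
$1$ and $F=1$, so every $p_j$ equals~$1$. In the same way every $p_j$ equals $-1$
at the smallest of the roots of the $p_j+1$. Thus the $p_j$ all coincide.)

For arbitrary $m$ we can carry out the second step of the heuristic. Let
$\calS(m,\sigma)$ be the set of primes $p$ for which $M(p)$ is $p^\sigma$-smooth.

\begin{theorem}
\label{T-construction}
Let $m\ge1$ and $0<\sigma<\theta<1$, and suppose $\CS(\theta)$ holds. Let $\calP$
be a subset of $\calS(m,\sigma)$ that has positive lower density in the primes.
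Then for each $i\ge0$ there are at least $X^{1-\sigma-o(1)}$ Carmichael numbers
$n\le X$ of order $m$ and type $i$ whose prime divisors all lie in~$\calP$.
\end{theorem}

So under GRH, Howe's conjecture for a given $m$ holds, in both rigid and
non-rigid form, as soon as $\calS(m,\sigma)$ has positive lower density for one
$\sigma<1/2$. The smoothness assumption in~\cite{howe}, taken at prime
arguments, asserts this for every $\sigma>0$. Our last theorem shows that the
expected count cannot be reached without proving something of this kind. Define
the {\it growth exponent\/} of a set $E$ of positive integers to be
$\limsup_{x\to\infty}\log\#(E\cap[1,x])/\log x$.

\begin{theorem}
\label{T-equivalence}
Let $m\ge1$ and assume GRH. The following are equivalent\textup{:}
\begin{enumerate}
\item[(a)] the rigid Carmichael numbers of order $m$ have growth exponent~$1$\textup{;}
\item[(b)] the Carmichael numbers of order $m$ have growth exponent~$1$\textup{;}
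\item[(c)] for every $\sigma>0$ the set $\calS(m,\sigma)$ has growth exponent~$1$.
\end{enumerate}
GRH is needed only for the implication \textup{(c)} $\Rightarrow$ \textup{(a)}.
\end{theorem}

These results fall short of an unconditional proof of Howe's conjecture for any
$m\ge3$. Theorem~\ref{T-three} needs both of its hypotheses well beyond the range
in which they are known, and for $m\ge4$ we cannot supply the primes required by
Theorem~\ref{T-construction} even with their help.

The case $m=1$ of the conjecture is the theorem of Alford, Granville, and
Pomerance~\cite{agp}. The count $X^{1-o(1)}$ in that case was obtained recently
by Kohlmeyer, Kruer, W.~Howe, and Huffman, and again in~\cite{granville}; our
proof of (c) $\Rightarrow$ (a) is an adaptation of that work. The case $m=2$ is
due to Shunia~\cite{shunia} and, as reported there, independently to Ivanov.
Shunia also disproves Agrawal's conjecture. He leaves Popovych's conjecture
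open, and gives a sufficient condition for its failure in terms of the least
common multiple of certain moduli attached to the primes in his construction.
We know of no earlier derivation from standard conjectures of the existence of
even one Carmichael number of order~$3$.

\begin{conventions}
Rings are commutative. From here on the letters $p$, $q$, and $\ell$ denote
primes. An integer is {\it $y$-smooth\/} if none of its prime divisors
exceeds~$y$. We write $\tau(d)$ for the number of divisors of $d$ and $\omega(d)$
for the number of its prime divisors. We put $f(t)=\prod_{r=1}^m(t^r-1)$ and
$D=\deg f$. A prime power that divides $M(p)$ divides some $p^r-1$ with $r\le m$.
It is therefore less than $p^m$, and it confines $p$ to at most $2D$ residue
classes (at most $D$ if it is a prime).
\end{conventions}

\section{Products of primes in a residue class}
\label{S-products}

The methods of this section are not new. The second-moment bound and the count
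by random subsets appear in~\cite[\S2]{granville}, and a version for
progressions, with a pruning step like ours, appears
in~\cite[Proposition~4.1]{shunia}. We prove the statements in the form we need.

Let $L$ be a positive integer and let $P$ be a set of $N\ge1$ primes, none of
which exceeds $x$ or divides~$L$. Throughout the section we assume that
\begin{equation}
\label{E-star}
\Bigl|\sum_{p\le x}\chi(p)\Bigr|\le\frac N8
\qquad\text{for every nonprincipal character $\chi$ modulo $L$.}
\end{equation}
We call a character $\chi$ modulo $L$ {\it biased\/} if
$\re\sum_{p\in P}\chi(p)\ge N/2$.

\begin{lemma}
\label{L-biased}
Let $B\le x$ be a divisor of $L$, and suppose every element of $P$ is congruent
to $b$ modulo~$B$. Then the biased characters lie in at most $16x/(BN)$ cosets of
the group of characters induced from the modulus~$B$.
\end{lemma}

\begin{proof}
Let $\chi_1,\ldots,\chi_J$ be biased characters from distinct cosets. The
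Cauchy--Schwarz inequality gives
$$\Bigl(\frac{JN}2\Bigr)^2\le
N\sum_{\substack{p\le x\\ p\equiv b\bmod B}}\Bigl|\sum_{j=1}^J\chi_j(p)\Bigr|^2.$$
Expand the square. Each diagonal term contributes at most $x/B+1\le2x/B$. When
$j\ne k$ we detect the congruence with the characters $\psi$ modulo~$B$. Every
$\psi\chi_j\overline{\chi_k}$ is nonprincipal, so by~\eqref{E-star} the term
contributes at most $N/8$ in absolute value. Thus $J^2N/4\le2Jx/B+J^2N/8$, and
the lemma follows.
\end{proof}

\begin{lemma}
\label{L-gap}
Let $K=\lceil16x/N\rceil$. There is a subset $P'$ of $P$ with $\#P'\ge9N/10$ such
that every character $\chi$ modulo $L$ that is not identically $1$ on $P'$
satisfies
$$\sum_{p\in P'}|1-\chi(p)|^2\ge N/K^3.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{L-biased} with $B=1$, there are at most $K$ biased characters.
Begin with $P'=P$. Whenever a biased character differs from $1$ at some elements
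of $P'$, but at fewer than $N/(10K)$ of them, remove those elements. No character
is used twice, so the process stops with $\#P'\ge9N/10$.

Suppose $\chi$ is not identically $1$ on $P'$ and that the displayed inequality
fails. For $0\le j\le K$ we have $|1-\chi^j(p)|\le K|1-\chi(p)|$, and therefore
$$\re\sum_{p\in P}\chi^j(p)\ge
\#P'-\frac12\sum_{p\in P'}|1-\chi^j(p)|^2-\frac N{10}
\ge\frac{4N}5-\frac N{2K}\ge\frac N2.$$
These $K+1$ powers of $\chi$ are all biased, so two of them are equal, and $\chi$
has order at most~$K$. Hence $|1-\chi(p)|\ge4/K$ whenever $\chi(p)\ne1$. Since
$\chi$ is biased and the process has stopped, this happens for at least
$N/(10K)$ elements of~$P'$. The sum is then at least $16N/(10K^3)$, a
contradiction.
\end{proof}

\begin{proposition}
\label{P-count}
Fix positive numbers $\sigma$ and $\eps$ with $\sigma+8\eps<1$, let $x$ be
sufficiently large, and put
$$k=x^{\sigma+5\eps},\qquad X=x^{(1+\eps)k}.$$
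Suppose that $N\ge x^{1-\eps}$, that $\log L\le x^{\sigma+\eps}$, and
that~\eqref{E-star} holds. Then there is a subset $P'$ of $P$ with $\#P'\ge9N/10$
such that every class in the subgroup of $(\BZ/L\BZ)^*$ generated by $P'$
contains at least $X^{1-\sigma-8\eps}$ squarefree composite $n\le X$ whose prime
divisors all lie in~$P'$.
\end{proposition}

\begin{proof}
Take $P'$ and $K$ from Lemma~\ref{L-gap}, so that $K\le17x^\eps$, and let
$\lambda=k/\#P'\le1/2$. Form a random subset $S$ of $P'$ by including each
element independently with probability $\lambda$, and let $n_S$ be the product of
the elements of~$S$. For $|w|=1$ we have
$|1-\lambda+\lambda w|^2=1-\lambda(1-\lambda)|1-w|^2$. So if $\chi$ is not
identically $1$ on $P'$, the expected value of $\chi(n_S)$ has absolute value
$$\prod_{p\in P'}|1-\lambda+\lambda\chi(p)|
\le\exp\Bigl(-\frac\lambda4\sum_{p\in P'}|1-\chi(p)|^2\Bigr)
\le\exp\Bigl(-\frac k{4K^3}\Bigr)\le\frac1{2L}.$$
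Let $a$ lie in the subgroup generated by~$P'$. A character that is identically
$1$ on $P'$ satisfies $\overline\chi(a)\chi(n_S)=1$ for all $S$, and the
principal character is of this kind. By orthogonality, $n_S\equiv a\bmod L$ with
probability at least $1/(2L)$.

By Chernoff's inequality, $|\#S-k|>\eps k$ with probability at most
$2\exp(-\eps^2k/3)$, which is less than $1/(4L)$. A given set with at least
$(1-\eps)k$ elements is chosen with probability at most $\lambda^{(1-\eps)k}$.
Hence at least
$$\frac1{4L}\Bigl(\frac N{2k}\Bigr)^{(1-\eps)k}$$
sets $S$ satisfy both $n_S\equiv a\bmod L$ and $|\#S-k|\le\eps k$. Their products
are distinct, composite, and at most~$X$. The logarithm of the displayed number,
divided by $\log X$, is at least $(1-\eps)(1-\sigma-6\eps)/(1+\eps)-o(1)$, which
exceeds $1-\sigma-8\eps$ for large~$x$.
\end{proof}

\section{A construction for every order}
\label{S-construction}

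In this section we prove Theorem~\ref{T-construction}. Fix $\eps>0$ with
$\sigma+8\eps<\theta$, and let $x$ be large. Suppose $P$ is a subset of
$\calS(m,\sigma)\cap(x^\sigma,x]$, and let $L(P)$ be the least common multiple of
the numbers $M(p)$ with $p\in P$. Then $L(P)$ is $x^\sigma$-smooth, so no element
of $P$ divides it, and
\begin{equation}
\label{E-L}
\log L(P)\le m\,x^\sigma\log x\le x^{\sigma+\eps}.
\end{equation}
By $\CS(\theta)$, condition~\eqref{E-star} holds for $P$ and $L(P)$ whenever
$\#P\ge x/(\log x)^{O(1)}$.

For type $0$ we could now apply Proposition~\ref{P-count} to the class of~$1$.
For the other types we need a class $a$ that is congruent to $p$ modulo $M(p)$
for all $p\in P$ at once, and we need $a$ to lie in the subgroup that our primes
generate. We obtain these properties by shrinking the set of primes in four
steps. Implied constants may depend on $m$, $\sigma$, and~$\calP$.

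\smallskip
{\it Step 1\textup{:} Discarding atypical primes.}
By a theorem of van der Corput~\cite{corput}, there is a $c=c(m)$ such that
$\sum_{2\le t\le x}\tau(f(t))\ll x(\log x)^c$. Put
$$A=D(c+2)+2,\qquad z=(\log x)^{2A+1},$$
and let $B(p)$ be the largest $z$-smooth divisor of~$M(p)$. We have
$$\sum_{p\le x}\log B(p)=\sum_{q\le z}\sum_{j\ge1}(\log q)\,
\#\{p\le x: q^j\mid M(p)\}\ll\pi(x)\log z.$$
Here we have used the Brun--Titchmarsh inequality for $q^j\le\sqrt x$; the terms
with $\sqrt x<q^j<x^m$ contribute only $O(z\sqrt x\log x)$. Since $\calP$ has
positive lower density, Markov's inequality gives a constant $U$ and a subset
$P_1$ of $\calP\cap(x^\sigma,x]$, with $\#P_1\gg x/\log x$, on which
$$\tau(f(p))\le(\log x)^{c+2}\qquad\text{and}\qquad B(p)\le z^U.$$

\smallskip
{\it Step 2\textup{:} Agreement at the large primes.}
For each prime $q$ with $z<q\le x^\sigma$, choose a root $a_q$ of $f$ in the ring
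of $q$-adic integers, uniformly and independently at random. Call $p\in P_1$
{\it compatible\/} if $p\equiv a_q\bmod q^j$ whenever $q>z$ and $q^j\mid M(p)$.
(For $m=2$ this assigns each $q$ either to $p-1$ or to $p+1$, as in Pomerance's
heuristic~\cite{pomerance}.)

Suppose $q>z$ divides $M(p)$, and let $q^j$ be the exact power that does so. Then
$p^r\equiv1\bmod q^j$ for some $r\le m<q$, so by Hensel's lemma $p$ is congruent
modulo $q^j$ to a $q$-adic root of~$f$. There are at most $D$ such roots. Thus
$p$ is compatible with probability at least
$$D^{-\omega(f(p))}\ge\tau(f(p))^{-D}\ge(\log x)^{-D(c+2)}.$$
We fix a choice of the $a_q$ for which the set $P_2$ of compatible primes
satisfies $\#P_2\gg x/(\log x)^{A-1}$.

\smallskip
{\it Step 3\textup{:} Agreement at the small primes.}
Attach to each $p\in P_2$ the pair $(B,b)$, where $B=B(p)$ and $b=p\bmod B$. The
sum of $1/B$ over the pairs that occur is at most
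$$\prod_{q\le z}\Bigl(1+\frac{2D}{q-1}\Bigr)\ll(\log z)^{2D}=o(\log x).$$
So some pair $(B,b)$ is attached to every member of a set $P_3\subseteq P_2$ of
size
$$N\ge\frac x{B(\log x)^A}.$$
Since $B\le z^U$, we have $N\ge x/(\log x)^{O(1)}$. We can write $L(P_3)=BL'$,
where all prime divisors of $L'$ exceed~$z$. Define $a$ modulo $L(P_3)$ by
$a\equiv b\bmod B$ and by $a\equiv a_q\bmod q^j$ for each prime power $q^j$
dividing~$L'$. Then $a$ is a unit, and
\begin{equation}
\label{E-a}
a\equiv p\bmod M(p)\qquad\text{for every $p\in P_3$.}
\end{equation}

\smallskip
{\it Step 4\textup{:} Removing the biased characters.}
We delete one prime from each troublesome conductor, much as is done
in~\cite{agp}. By Lemma~\ref{L-biased}, the characters modulo $L(P_3)$ that are
biased on $P_3$ lie in at most $16(\log x)^A$ cosets of the group of characters
modulo~$B$. The members of a coset have the same component modulo~$L'$. So for
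each of these cosets, other than the trivial one, we can mark a prime $q>z$ that
divides the conductor of all its members.

Let $P_4$ consist of the $p\in P_3$ for which $M(p)$ has no marked prime divisor.
A prime $p\in P_3$ with $q\mid M(p)$ satisfies $p\equiv b\bmod B$ and
$p\equiv a_q\bmod q$, so each marked $q$ removes at most $x/(Bq)+1\le2x/(Bz)$
primes. The total loss is at most
$$\frac{32\,x(\log x)^A}{Bz}=\frac{32\,x}{B(\log x)^{A+1}}\le\frac N{10}.$$
Note that no marked prime divides $L(P_4)$.

\smallskip
Now apply Proposition~\ref{P-count} to $P_4$ and $L(P_4)$. It gives a set $P'$
with $\#P'\ge0.81N$. Let $\chi$ be a character modulo $L(P_4)$ that is
identically $1$ on $P'$, and view it as a character modulo $L(P_3)$. It is biased
on $P_3$, because $0.81-0.19>1/2$. Its conductor has no marked prime divisor, so
it lies in the trivial coset; that is, it is induced from the modulus~$B$. Taking
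any $p\in P'$, we find that $\chi(a)=\chi(p)=1$.

It follows that $a$, and hence $a^i$, lies in the subgroup generated by $P'$
modulo $L(P_4)$. We obtain at least $X^{1-\sigma-8\eps}$ squarefree composite
$n\le X$, with prime divisors in $P'$, such that $n\equiv a^i\bmod L(P_4)$.
By~\eqref{E-a}, each of them has order $m$ and type~$i$. As the real number $x$
varies, $X$ takes every large value. Since $\eps$ may be taken arbitrarily small,
Theorem~\ref{T-construction} is proved.

\section{Proof of the equivalence}
\label{S-equivalence}

We turn to Theorem~\ref{T-equivalence}. Clearly (a) implies (b).

Suppose (c) holds, and fix positive $\sigma$ and $\eps$ with $\sigma+8\eps<1/2$.
There are arbitrarily large $x$ for which $P=\calS(m,\sigma)\cap(x^\sigma,x]$ has
at least $x^{1-\eps}$ elements. By~\eqref{E-grh} and~\eqref{E-L}, the sums
in~\eqref{E-star} for the modulus $L(P)$ are $O(x^{1/2+\sigma+\eps})$,
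so~\eqref{E-star} holds. Proposition~\ref{P-count}, applied to the class of $1$,
gives at least $X^{1-\sigma-8\eps}$ rigid Carmichael numbers of order $m$ up
to~$X$. Letting $\sigma$ and $\eps$ tend to $0$, we get~(a).

Finally, suppose (c) fails. Then there are positive $\sigma$ and $\eta$ such that
the set $\calS=\calS(m,\sigma)$ has $O(x^{1-\eta})$ elements up to~$x$. We show
that (b) fails, by Rankin's method. For a prime $p\notin\calS$, let $q(p)$ be the
largest prime divisor of $M(p)$, so that $p^\sigma<q(p)<p^m$. For squarefree $d$,
let $Q(d)$ be the product of the distinct primes $q(p)$ with $p\mid d$ and
$p\notin\calS$.

\begin{lemma}
\label{L-rankin}
If $0<s<\min\{\eta,\sigma/(4m)\}$, then the sum of $d^{s-1}/Q(d)$ over all
squarefree $d$ converges.
\end{lemma}

\begin{proof}
Grouping the primes outside $\calS$ according to the value of $q(p)$, we see that
the sum is equal to
$$\prod_{p\in\calS}(1+p^{s-1})\ \prod_q
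\biggl(1+\frac1q\Bigl(\prod_{q(p)=q}(1+p^{s-1})-1\Bigr)\biggr).$$
The first product converges because $s<\eta$. The primes with $q(p)=q$ lie
between $q^{1/m}$ and $q^{1/\sigma}$ and occupy at most $D$ classes modulo $q$, so
$$\sum_{q(p)=q}p^{s-1}\ll q^{s/\sigma}\Bigl(q^{-1/m}+\frac{\log q}q\Bigr)
\ll q^{-1/(2m)}.$$
The factor at $q$ in the second product is therefore $1+O(q^{-1-1/(2m)})$.
\end{proof}

Let $n\le X$ be a Carmichael number of order~$m$. If $p\mid n$, then $n>p$ and
$n\equiv p\bmod p(p-1)$. So the number of such $n$ that have a prime divisor
greater than $X^{1/3}$ is at most $\sum_{p>X^{1/3}}X/(p(p-1))\ll X^{2/3}$.

Every other such $n$ greater than $X^{1/3}$ has a squarefree divisor $d$ with
$X^{1/3}<d\le X^{2/3}$. Suppose $q\mid Q(d)$. Then $q\mid p^r-1$ for some
$p\mid n$ and some $r\le m$, and Howe's criterion gives $n^r\equiv1\bmod q$. Thus
$Q(d)$ is coprime to $d$, and $n$ lies in one of at most
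$D^{\omega(d)}=X^{o(1)}$ classes modulo $dQ(d)$. By Lemma~\ref{L-rankin}, the
number of these $n$ is at most
$$X^{o(1)}\sum_{X^{1/3}<d\le X^{2/3}}\Bigl(\frac X{dQ(d)}+1\Bigr)
\le X^{1-s/3+o(1)}+X^{2/3+o(1)},$$
where the sum is over squarefree~$d$. So (b) fails, and
Theorem~\ref{T-equivalence} is proved.

\section{Constructing Carmichael numbers of order $3$}
\label{S-three}

Let $m=3$ and $\Phi(t)=t^2+t+1$. The prime divisors of $M(p)$ are those of
$(p-1)(p+1)\Phi(p)$. We therefore need many primes $p$ for which $\Phi(p)$ has no
prime divisor as large as its own square root. We find them with Chebyshev's
method, using Kloosterman sums as Hooley did in~\cite{hooley}. For the
corresponding problem at integer arguments see Dartyge~\cite{dartyge}.

The first lemma is unconditional. It says that $\Phi(p)$ seldom has a prime
divisor of about the same size as~$p$.

\begin{lemma}
\label{L-pairs}
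Suppose $x^{9/10}\le Q\le x^{11/10}$. The number of pairs of primes $(p,q)$ with
$x/2<p\le x$, with $Q<q\le2Q$, and with $q\mid\Phi(p)$ is $O(x/(\log x)^2)$. The
implied constant is absolute.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Put $H=\sqrt Q$ and $\zeta=e^{2\pi\sqrt{-1}/3}$,
and let $(p,q)$ be such a pair. Sending $\zeta$ to $p$ defines a surjection
$\BZ[\zeta]\to\BZ/q\BZ$. Its kernel is generated by an element $a-b\zeta$, and we
have
$$a^2+ab+b^2=q,\qquad a\equiv bp\bmod q,\qquad\gcd(a,b)=1.$$
After multiplying the generator by a sixth root of unity, we may assume that its
argument lies in $[-2\pi/3,-\pi/3]$, which gives $b\ge\sqrt q$. We also have
$a^2\le4q/3$ and $b^2\le4q/3$. Let $u=(bp-a)/q$. Reducing the equation $uq=bp-a$
modulo $b$, we find that $au\equiv-1\bmod b$. Thus $(a,b,u)$ belongs to the set
$\calT$ of integer triples with
$$|a|\le2H,\qquad H<b\le2H,\qquad0<u\le3x/H,\qquad au\equiv-1\bmod b,$$
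and the triple determines the pair $(p,q)$.

For a triple in $\calT$ write $G=a^2+ab+b^2$. Say that a prime $\ell$
{\it strikes\/} the triple if $\ell\nmid b$ and $\ell\mid G\,(a+uG)$. If the
triple comes from a pair $(p,q)$, then $G\,(a+uG)=bpq$, so the triple is not
struck by any prime less than $w=x^{1/50}$. We bound the number of such triples
with a sieve.

Let $\rho(\ell)$ be the number of roots of $\Phi$ modulo~$\ell$. It is $2$, $0$,
or $1$ according as $\ell$ is congruent to $1$, $2$, or $0$ modulo~$3$. Fix $b$
with $\ell\nmid b$. For $\rho(\ell)$ classes $a$ modulo $\ell$ we have
$\ell\mid G$, and for each of the others there is exactly one class $u$ with
$\ell\mid a+uG$. So the number of classes $(a,u)$ modulo $\ell$ that are struck is
$$\nu(\ell)=\rho(\ell)\,\ell+\ell-\rho(\ell).$$

Now let $d<w^2$ be squarefree. Fix $b\in(H,2H]$ coprime to $d$, and fix classes
of $a$ and $u$ modulo~$d$. Writing $a=a_0+da'$ and $u=u_0+du'$, we must count the
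solutions of $(a_0+da')(u_0+du')\equiv-1\bmod b$ with $a'$ and $u'$ in intervals
of lengths $4H/d$ and $3x/(Hd)$. We complete both sums modulo $b$ and use Weil's
bound $|S(h,k;b)|\le\tau(b)\gcd(h,k,b)^{1/2}b^{1/2}$ for Kloosterman sums. For
every $\eps>0$, the count is
$$\frac{12x}{d^2}\cdot\frac{\varphi(b)}{b^2}
+O_\eps\bigl(H^{1/2+\eps}(1+x/H^2)\bigr).$$
Since $x^{0.45}\le H\le x^{0.55}$, the sum of the error terms over $b$ is
$O(x^{5/6})$. By M\"obius inversion,
$$\sum_{\substack{H<b\le2H\\(b,d)=1}}\frac{\varphi(b)}{b^2}
=\frac{6\log2}{\pi^2}\prod_{\ell\mid d}\frac\ell{\ell+1}
+O\Bigl(\frac{\tau(d)\log H}H\Bigr).$$
For each $b$ there are $\prod_{\ell\mid d}\nu(\ell)\le d^2$ relevant classes
$(a,u)$ modulo~$d$. Hence the number of triples in $\calT$ that are struck by
every prime divisor of $d$ is
$$\frac{72\log2}{\pi^2}\,x\prod_{\ell\mid d}g(\ell)+O(d^2x^{5/6}),
\qquad\text{where } g(\ell)=\frac{\nu(\ell)}{\ell(\ell+1)}.$$

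We have $g(\ell)\le\min\{1/2,3/\ell\}$ and
$g(\ell)=(1+\rho(\ell))/\ell+O(1/\ell^2)$. In particular
$\sum_{\ell<w}g(\ell)=2\log\log w+O(1)$. By Selberg's upper bound
sieve~\cite[Chapters~3 and~4]{hr}, the number of triples that are struck by no
prime less than $w$ is
$$\ll x\prod_{\ell<w}(1-g(\ell))+x^{5/6}\sum_{d<w^2}3^{\omega(d)}d^2
\ll\frac x{(\log x)^2}+x^{5/6}w^7\ll\frac x{(\log x)^2}.\qedhere$$
\end{proof}

\begin{proposition}
\label{P-smooth}
There is an absolute constant $\delta>0$ such that, if $\EH(1-\delta)$ holds,
then the primes in $\calS(3,1-2\delta)$ that are congruent to $2$ modulo $7$ have
positive lower density.
\end{proposition}

\begin{proof}
We will choose absolute constants $\gamma$ and $\delta$ with $0<\gamma\le1/20$
and $0<\delta\le\gamma/24$. Let $x$ be large, let $y=(x/2)^{1-2\delta}$, and let
$R$ be the set of primes in $(x/2,x]$ that are congruent to $2$ modulo $7$, so
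that $\#R\sim x/(12\log x)$. For $p\in R$ put
$$s(p)=\frac1{\log x}\sum_{\substack{7<\ell\le y\\ \ell\mid\Phi(p)}}\log\ell.$$
The conditions $p\equiv2\bmod7$ and $\ell\mid\Phi(p)$ define $\rho(\ell)$ reduced
classes modulo $7\ell$, and $7\ell\le(x/2)^{1-\delta}$. Applying $\EH(1-\delta)$
at $x$ and at $x/2$, we find that
\begin{equation}
\label{E-mean}
\frac1{\#R}\sum_{p\in R}s(p)
=\frac1{\log x}\sum_{7<\ell\le y}\frac{\rho(\ell)\log\ell}{\ell-1}+o(1)
=1-2\delta+o(1).
\end{equation}

Divide $R$ into three parts, according as the largest prime divisor of $\Phi(p)$
is at most $y$, lies in $(y,x^{1+\gamma}]$, or exceeds $x^{1+\gamma}$. Let
$\alpha_1$, $\alpha_2$, and $\alpha_3$ be the proportions of $R$ in these parts.
A prime divisor greater than $y$ is not counted in $s(p)$, so on the three parts
$s(p)$ is at most
$$2+o(1),\qquad1+2\delta+o(1),\qquad\text{and}\qquad1-\gamma+o(1),$$
respectively. The interval $(y,x^{1+\gamma}]$ is covered by $O(\gamma\log x)$
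intervals $(Q,2Q]$ to which Lemma~\ref{L-pairs} applies. Hence
$\alpha_2\le C_1\gamma$ for large $x$, where $C_1$ is absolute. We fix $\gamma$
so that $C_1\gamma\le1/2$. Then~\eqref{E-mean} gives
\begin{align*}
1-2\delta&\le2\alpha_1+(1-\gamma)(\alpha_2+\alpha_3)+(\gamma+2\delta)\alpha_2+o(1)\\
&\le2\alpha_1+1-\gamma/2+\delta+o(1).
\end{align*}
Since $3\delta\le\gamma/8$, we conclude that $\alpha_1\ge\gamma/8$ for large~$x$.
This lower bound does not depend on~$\delta$.

It remains to deal with the linear factors. If $p\pm1=hq$ for a prime $q>y$, then
$h\le3x^{2\delta}$. For each $h$ and each sign, the usual sieve bound for a pair
of linear forms (see~\cite[Chapter~3]{hr}) shows that there are
$O(x/(\varphi(h)(\log x)^2))$ such primes $p\le x$. Summing over $h$, we see that
for large $x$ these primes make up a proportion at most $C_2\delta$ of $R$, where
$C_2$ is absolute. We fix $\delta\le\gamma/24$ so that $C_2\delta\le\gamma/16$.

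Then $M(p)$ is $y$-smooth for a proportion at least $\gamma/16$ of the primes
in~$R$. Since $y\le p^{1-2\delta}$, these primes lie in $\calS(3,1-2\delta)$.
\end{proof}

To prove Theorem~\ref{T-three}, take $\delta$ from Proposition~\ref{P-smooth},
and let $\calP$ be the set of primes that the proposition describes.
Theorem~\ref{T-construction}, with $\sigma=1-2\delta$ and $\theta=1-\delta$,
gives at least $X^{2\delta-o(1)}$ numbers $n\le X$ of order $3$ and type $i$
whose prime divisors lie in~$\calP$. This exceeds $X^\delta$ for large~$X$.

\section{Non-rigid numbers and Popovych's conjecture}
\label{S-popovych}

We end by proving Corollary~\ref{C-popovych}. Let $n$ be one of the numbers of
order $3$ and type $1$ given by Theorem~\ref{T-three}, and let $p$ be a prime
divisor of~$n$. Then $p\equiv2\bmod7$, so $7$ divides $p^3-1$. Since
$n\equiv p\bmod(p^3-1)$, we have $n\equiv p\equiv2\bmod7$.

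The polynomial $T^7-1$ has seven distinct roots in $\BF_{p^3}$, so the ring
$\BF_p[T]/(T^7-1)$ embeds in a product of copies of~$\BF_{p^3}$. Raising to the
$n$th power and raising to the $p$th power agree on $\BF_{p^3}$, and hence on
this ring. So for every $g\in\BZ[T]$ we have
$$g(T)^n\equiv g(T)^p\equiv g(T^p)\equiv g(T^n)\bmod(p,\,T^7-1).$$
Because $n$ is squarefree, the two ends are congruent modulo $(n,T^7-1)$.

Taking $g=T-1$ and $g=T+2$ gives both of Popovych's congruences with $r=7$. But
$n$ is composite, and $n^2\equiv4\bmod7$.

\end{document}
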